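# Cross commutators of Hardy submodules: rigidity in three or more variables and a counterexample to Yang's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar determined which co-doubly commuting submodules of $H^2(\mathbb D^n)$ have compact cross commutators. We remove the hypothesis of co-double commutativity. For $n\ge3$, compactness forces an arbitrary submodule to agree asymptotically with some $\theta H^2$, with $\theta$ inner. The cross commutators have finite rank exactly when the submodule has finite codimension in $\theta H^2$. We characterize compactness for all homogeneous submodules, which answers a question of Sarkar, and for all polynomial ideals in three variables. For $n=2$ we settle Yang's conjecture that finitely generated submodules are Hilbert–Schmidt: it is true for one generator and false for two.

## 1. Introduction

Let $H=H^2(\mathbb D^n)$, and let $M_i$ be multiplication by $z_i$. A *submodule* is a nonzero closed subspace $S\subset H$ invariant under all $M_i$. Put
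$$R_i=M_i|_S,\qquad K_{ij}=[R_i^*,R_j]\quad(i\ne j).$$
Call $S$ *essentially doubly commuting* (EDC) if all $K_{ij}$ are compact. We write $[X]$ for the submodule generated by $X$, $Z(\mathcal I)\subset\mathbb C^n$ for the zero set of an ideal, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

### Known results

All $K_{ij}$ vanish if and only if $S=\theta H$ with $\theta$ inner (Mandrekar [M], Sarkar–Sasane–Wick [SSW]).

Sarkar [S] treated the co-doubly commuting submodules $\sum_i\Theta_i(z_i)H$, where each $\Theta_i$ is inner or zero. Apart from the trivial case of one nonzero summand, such a submodule is EDC if and only if $n=2$ or it has finite codimension. He asked for a description of EDC submodules, and left open the homogeneous case for $n\ge3$. Later work on essential normality of quotient modules, such as [WZ], yields some examples. I know of no classification for $n\geq 3$ beyond Sarkar's.

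For $n=2$, a submodule is called *Hilbert–Schmidt* if $K_{12}$ and $[R_1^*,R_1][R_2^*,R_2]$ are Hilbert–Schmidt. Yang proved this property for closures of polynomial ideals [Y1], and whenever a compressed shift on $S^\perp$ has a Fredholm point in $\mathbb D$ [Y2]. He conjectured it for every finitely generated submodule [Y3, Conjecture 4]. The conjecture is known when $S$ contains a special bounded function, such as $z_1-\varphi(z_2)$ with $\varphi$ a finite Blaschke product [LIY] or, more generally, a nonzero polynomial [WZZ]. Lu and Zu [LZ] proved the inequality in Theorem C(1) below for homogeneous polynomials $f$.

### New results

Call $S$ *ample* if $\operatorname{dist}(z^\alpha,S)\to0$ as $|\alpha|\to\infty$. Put
$$\delta_{ij}(S)=\sum_{\alpha:\ \alpha_i=\alpha_j=0}\operatorname{dist}(z^\alpha,S)^2 .$$
Say that $S$ has the *division property* if for each $i$ there is $\mu\in\mathbb D$ such that $(z_i-\mu)S$ has finite codimension in $S\cap(z_i-\mu)H$. Every zero-based submodule $\{f\in H:f|_V=0\}$ has this property: choose $\mu$ so that none of the countably many components of its zero set lies in $\{z_i=\mu\}$.

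**Theorem A.** *Let $n\ge3$, and let $S$ be any submodule.*

1. *If $S$ is EDC, then $S=\theta S_0$ with $\theta$ inner and $S_0$ ample. The function $\theta$ is unique up to a constant.*
2. *In that case $\delta_{ij}(S_0)\le4\|K_{ij}\|_2^2$. If $S$ has the division property, then all $K_{ij}$ are Hilbert–Schmidt if and only if $S=\theta S_0$ with $\theta$ inner and all $\delta_{ij}(S_0)$ finite.*
3. *All $K_{ij}$ have finite rank if and only if $S$ has finite codimension in $\theta H$ for some inner $\theta$.*

For Sarkar's submodules, $K_{ij}$ is an operator of rank at most one tensored with an identity, so compactness means finite rank. Thus part (3) extends his theorem for $n\ge3$ to all submodules.

Call a set $V\subset\mathbb D^n$ *slender* if no point of $\overline V\cap\partial\mathbb D^n$ has two coordinates in $\mathbb D$.

**Theorem B.** *Let $n\ge3$. Write a nonzero polynomial ideal as $\mathcal I=g\mathcal J$, where $g$ is its greatest common divisor. If $[\mathcal I]$ is EDC, then*

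- *(i) $g=\theta g_0$, where $\theta$ is a rational inner function and $g_0$ is a polynomial without zeros in $\mathbb D^n$;*
- *(ii) $Z(\mathcal J)\cap\mathbb D^n$ is slender.*

*The converse holds for every ideal when $n=3$. For $n\ge4$ it holds provided every positive-dimensional irreducible component $Y$ of $Z(\mathcal J)$ satisfies*
$$Y\cap\overline{\mathbb D}^n=\overline{Y\cap\mathbb D^n}.\tag{R}$$
*In particular, for every $n\ge3$ and homogeneous $\mathcal I$, the submodule $[\mathcal I]$ is EDC if and only if $g$ is a monomial and $Z(\mathcal J)$ lies in finitely many lines $\mathbb Cv$, each with $|v_i|=\max_k|v_k|$ for at least $n-1$ indices $i$.*

For example, in $H^2(\mathbb D^3)$ the submodules $[z_1-z_2,z_2-z_3]$ and $[z_1,z_2-z_3]$ are EDC, while $[z_1+z_2+z_3]$ is not. So "finite rank" cannot be replaced by "compact" in Theorem A(3).

**Theorem C.** *Let $n=2$.*

1. *Every singly generated submodule $[f]$ is Hilbert–Schmidt, and*
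$$\|K_{12}\|_2^2\le\log\|f\|^2-\int_{\mathbb T^2}\log|f|^2\,dm .$$
2. *Every finitely generated submodule containing a nonzero bounded function is Hilbert–Schmidt.*
3. *There is a submodule $[f_1,f_2]$ for which $K_{12}$ is not compact. In particular, Yang's conjecture is false.*

I do not obtain a criterion for compactness valid for every submodule, and I do not know whether (R) can be dropped when $n\ge4$.

## 2. Preliminaries

Submodules are invariant under $H^\infty(\mathbb D^n)$. Multiplying $S$ by an inner function changes the $K_{ij}$ only by a unitary equivalence.

Let $P$ be the projection onto $S$, and put $Q=I-P$ and $C_i=QM_i|_{S^\perp}$. Operators on $S$ are extended by zero. The operator $E_i=I-M_iM_i^*$ sets $z_i=0$, and $F_i=P-M_iPM_i^*$ is the projection onto $S\ominus z_iS$. Put $A_i=QM_i^*P$. From $QM_iP=0$ and $M_i^*M_j=M_jM_i^*$ we get
$$A_i=M_i^*F_i,\quad K_{ij}=A_j^*A_i,\quad A_iA_i^*=Q-M_i^*QM_i,\quad E_iF_i=E_iP.\tag{1}$$
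Note that $\delta_{ij}(S)=\|QE_iE_j\|_2^2$. Since $\|Qz^\alpha\|$ decreases in each $\alpha_j$, the submodule $S$ is ample if and only if $QM_j^k\to0$ strongly for every $j$.

Write $K=K_{12}$ and $W=S\ominus z_1S$. Yang's *fringe operator* [Y2] is $\Phi=F_1M_2|_W$. We have $\Phi^k=F_1M_2^k|_W$ and $\Phi^*=R_2^*|_W$. Also $K=R_1^*R_2F_1$ vanishes on $W^\perp$. Hence, on $W$,
$$I-\Phi^*\Phi=K^*K,\qquad I-\Phi\Phi^*=F_1F_2F_1.\tag{2}$$

**Möbius changes.** For $b(z)=(z-\mu)/(1-\bar\mu z)$ with $\mu\in\mathbb D$,
$$[b(R_1)^*,R_2]=(1-|\mu|^2)(I-\mu R_1^*)^{-1}K(I-\mu R_1^*)^{-1}.$$
Let $U$ be the unitary weighted composition operator in $z_1$ with $Ub(M_1)=M_1U$. Replacing $S$ by $US$ therefore does not affect whether $K$ is compact or Hilbert–Schmidt. It preserves finite generation and the presence of bounded functions. It also preserves finiteness of $\delta_{12}$, because for $\alpha_1=0$ the function $U^*z^\alpha$ is $z^\alpha$ times a fixed bounded function.

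## 3. Proof of Theorem A

### 3.1. The inner factor

Work in $L^2(\mathbb T^n)$, where multiplication by $z_j$ is a unitary $U_j$. Put
$$S^j=\overline{\textstyle\bigcup_k\bar z_j^kS},\qquad S^{jl}=\overline{\textstyle\bigcup_k\bar z_j^k\bar z_l^kS},$$
and define $H^j$ and $H^{jl}$ in the same way. A submodule is ample exactly when $S^j=H^j$ for all $j$.

Let $S$ be EDC and fix $j$. The projections $U_j^{-k}PU_j^k$ increase to the projection onto $S^j$. The operator
$$K_{il}=PU_i^*U_lP-U_lPU_i^*P$$
is compact and $U_j^k\to0$ weakly, so $U_j^{-k}K_{il}U_j^k\to0$ strongly. Hence the isometries $U_i|_{S^j}$, $i\ne j$, doubly commute. They are pure because $S^j\subset H^j$. As in [M, SSW], their joint Wold decomposition is
$$S^j=\bigoplus_{\alpha\ge0,\ \alpha_j=0}z^\alpha\mathcal W,\qquad \mathcal W=\bigcap_{i\ne j}(S^j\ominus z_iS^j).$$

The space $\mathcal W$ reduces $U_j$, so it is invariant under bounded measurable functions of $z_j$. For $f,g\in\mathcal W$, orthogonality of the summands shows, through Fourier coefficients, that $f\bar g$ depends only on $z_j$. Nonzero elements of $S$ are nonzero almost everywhere, so the supports of countably many elements of $\mathcal W$ cover $\mathbb T^n$. Normalizing and patching these elements gives a unimodular $\theta_j\in\mathcal W$. Then $\mathcal W=\theta_jL^2(z_j)$, and so $S^j=\theta_jH^j$. We may multiply $\theta_j$ by any unimodular function of $z_j$.

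Since $\theta_jH^{jl}=S^{jl}=\theta_lH^{jl}$, the function $c_{jl}=\theta_j\bar\theta_l$ and its conjugate lie in $H^{jl}$. So $c_{jl}$ depends only on $z_j,z_l$. We now use $n\ge3$. In the identity
$$c_{12}(z_1,z_2)=c_{13}(z_1,z_3)\overline{c_{23}(z_2,z_3)},$$
fix a typical value of $z_3$. This writes $c_{12}$ as a function of $z_1$ times a function of $z_2$, so we may assume $\theta_1=\theta_2=:\theta$. For $l\ge3$, the function $\theta\bar\theta_l=c_{1l}=c_{2l}$ then depends only on $z_l$. Thus $S^j=\theta H^j$ for all $j$.

Now $\theta\in S^1\cap S^2\subset H^1\cap H^2=H$, so $\theta$ is inner. Moreover $S\subset S^1\cap S^2=\theta H$, and $S_0=\bar\theta S$ is ample. Any such factorization satisfies $\theta H=S^1\cap S^2$, which gives uniqueness. This proves part (1).

### 3.2. Hilbert–Schmidt cross commutators

**Lemma 1.** *If $S$ is ample, then $\delta_{12}(S)\le4\|K\|_2^2$.*

*Proof.* By (1) and ampleness, the following sum telescopes:
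$$\|E_1A_2\|_2^2=\sum_{\alpha_1=0}\big(\|Qz^\alpha\|^2-\|Qz_2z^\alpha\|^2\big)=\delta_{12}(S).$$
For $w\in W$, ampleness gives
$$\|\Phi^kw\|^2=\|w\|^2-\|Pz_2^kM_1^*w\|^2\longrightarrow\|w\|^2-\|M_1^*w\|^2 .$$
By (2), this says $\|M_1^*w\|^2=\sum_{k\ge0}\|K\Phi^kw\|^2$. Using (2) again,
$$\|M_1^*F_1F_2\|_2^2=\sum_k\operatorname{tr}K\Phi^k(I-\Phi\Phi^*)\Phi^{*k}K^*\le\|K\|_2^2 .$$
By symmetry, $\|M_2^*F_2F_1\|_2\le\|K\|_2$.

Next, $E_1A_2=M_2^*E_1F_2=E_1M_2^*F_1F_2$. We have $M_2^*P=M_2^*F_2+R_2^*$. Since $R_2^*F_2=0$, we also have $R_2^*F_1F_2=-K^*R_1^*F_2$. Therefore
$$E_1A_2=E_1\big(M_2^*F_2F_1F_2-K^*R_1^*F_2\big),$$
which has Hilbert–Schmidt norm at most $2\|K\|_2$. ∎

The next lemma is a relative of Gamal's theorem on quasiaffine transforms of shifts of finite multiplicity [G].

**Lemma 2.** *If $\delta_{12}(S)<\infty$, then $K$ is Hilbert–Schmidt on $W\ominus N$, where $N=(S\cap z_1H)\ominus z_1S$.*

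*Proof.* Choose an orthonormal basis $(e_l)$ of $E_1E_2H$ that diagonalizes the trace class operator $E_1E_2QE_1E_2$, with eigenvalues $\tau_l$. The vectors $x_{k,l}=P(z_2^ke_l)$ lie in $W$, and their closed span is $W\ominus N$. They satisfy $\Phi^*x_{k+1,l}=x_{k,l}$ and $\Phi^*x_{0,l}=0$.

Order the pairs $(k,l)$ lexicographically. Let $L_{k,l}$ be the closed span of the vectors preceding $x_{k,l}$. Let $y_{k,l}$ be the component of $x_{k,l}$ orthogonal to $L_{k,l}$, and put $d_{k,l}=\|y_{k,l}\|^2\le1$. The order is a well-ordering, so the nonzero $y_{k,l}$ form an orthogonal basis of $W\ominus N$. The $x_{0,l}$ are already orthogonal, so $d_{0,l}=1-\tau_l$.

Since $\Phi^*L_{k+1,l}\subset L_{k,l}$, we have $\Phi^*y_{k+1,l}\in y_{k,l}+L_{k,l}$. Hence
$$\langle\Phi y_{k,l},y_{k+1,l}\rangle=d_{k,l}.$$
If $d_{k,l}>0$, Cauchy–Schwarz and (2) give $d_{k+1,l}\ge d_{k,l}$ and
$$\frac{\|Ky_{k,l}\|^2}{d_{k,l}}\le1-\frac{d_{k,l}}{d_{k+1,l}}\le\log\frac{d_{k+1,l}}{d_{k,l}}.$$
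For each $l$ the sum over $k$ is therefore finite. For all but finitely many $l$ it is at most $-\log(1-\tau_l)\le2\tau_l$. Since $\sum\tau_l<\infty$, the lemma follows. ∎

Part (1) and Lemma 1 give the inequality and the necessity in part (2). For sufficiency, note that the division property passes from $\theta S_0$ to $S_0$. After a Möbius change it says that $\dim N<\infty$, so $K$ is Hilbert–Schmidt by Lemma 2. The same applies to each pair of indices.

### 3.3. Finite rank

If $S_0$ has finite codimension, its operators $A_i$ have finite rank, and hence so do the cross commutators of $\theta S_0$.

Conversely, suppose all $K_{ij}$ have finite rank. By part (1) we may assume $S$ is ample. We show that $S$ contains a nonzero polynomial in $z_3$ alone. By symmetry the same then holds for every variable, so $S$ has finite codimension.

Put $\mathcal M_i=\overline{QM_i^*S}=\overline{\operatorname{ran}}\,A_i$. For $j\ne i$ and $f\in S$ we have $C_jQM_i^*f=QM_i^*(z_jf)$, so $\mathcal M_i$ is $C_j$-invariant. By (1), $A_2^*$ has finite rank on $\mathcal M_1$. It is injective on $\mathcal M_2$. Hence $\mathcal M_1\cap\mathcal M_2$ is finite-dimensional, and there is a nonzero polynomial $u$ with
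$$u(C_3)(\mathcal M_1\cap\mathcal M_2)=0.\tag{3}$$

The contraction $C_2|_{\mathcal M_1}$ has powers tending strongly to zero. Its defect has finite rank $d$, because $\|x\|^2-\|C_2x\|^2=\|A_2^*x\|^2$. It is therefore unitarily equivalent to a restriction of the backward shift on $H^2(\mathbb D,\mathbb C^d)$. By commutant lifting, $C_3|_{\mathcal M_1}$ is the corresponding restriction of $M_\Psi^*$, for a bounded analytic $d\times d$ matrix function $\Psi$. The Cayley–Hamilton identity for $\Psi$, after taking adjoints, gives a function
$$h(z_2,z_3)=z_3^d+\sum_{k<d}c_k(z_2)z_3^k,\qquad c_k\in H^\infty(\mathbb D),$$
with $Q(h\mathcal M_1)=0$. (Take $h=1$ if $d=0$.) Thus $hM_1^*S\subset S$, and so $hE_1S\subset S$. In the same way we get a bounded $\tilde h(z_1,z_3)$, monic in $z_3$, with $\tilde hE_2S\subset S$.

Write $h=h_0+z_2h_1$ and $\tilde h=\tilde h_0+z_1\tilde h_1$, where $h_0,\tilde h_0$ are monic polynomials in $z_3$.

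By Lemma 1, the compression of $P$ to $E_1E_2H$ is the identity minus a compact operator. So $E_1E_2S$ has finite codimension in $E_1E_2H$, and contains a nonzero polynomial $w(z_3)=E_1E_2f$ with $f\in S$. Then
$$\tilde hh_0w=\tilde hE_2(hE_1f)\in S,\qquad h\tilde h_0w=hE_1(\tilde hE_2f)\in S.$$
With $g=h_0\tilde h_0w$ we get $gh,g\tilde h\in S$. The function
$$x=gh_1\tilde h_1=M_1^*(g\tilde hh_1)=M_2^*(gh\tilde h_1)$$
satisfies $Qx\in\mathcal M_1\cap\mathcal M_2$, so $u(z_3)x\in S$ by (3). Hence $S$ contains
$$z_1z_2ux=ug(h-h_0)(\tilde h-\tilde h_0).$$
Subtracting multiples of $gh$ and $g\tilde h$ leaves $ugh_0\tilde h_0\in S$, a nonzero polynomial in $z_3$. This completes the proof of Theorem A. ∎

## 4. Theorem B: necessity

**Lemma 3.** *For $n\ge3$, a slender analytic subset of $\mathbb D^n$ has dimension at most one.*

*Proof.* The projection to $(z_1,z_2)\in\mathbb D^2$ is proper, so it has finite fibres. A component of dimension at least two would therefore be a finite branched cover of $\mathbb D^2$. Let $\psi(z_1,z_2)$ be the product of the values of $z_3$ over its fibre, with multiplicities. Then $\psi$ is holomorphic and $|\psi|<1$. By slenderness, $|\psi|\to1$ at every point of $\mathbb T\times\mathbb D$ and of $\mathbb D\times\mathbb T$.

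As $|z_1|\to1$, every normal limit of $\psi(z_1,\cdot)$ is thus constant, so $\partial_2\psi\to0$. The maximum principle in $z_1$ gives $\partial_2\psi=0$. Likewise $\partial_1\psi=0$. So $\psi$ is a constant of modulus less than one, a contradiction. ∎

**Lemma 4.** *If $[\mathcal I]$ is ample, then for each $j$ and almost every $\zeta\in\mathbb T$, no point of $Z(\mathcal I)$ has $z_j=\zeta$ and all other coordinates in $\mathbb D$.*

*Proof.* Choose $f_k\in\mathcal I$ with $\|f_k-z_j^k\|\to0$. Along a subsequence, $f_k|_{z_j=\zeta}-\zeta^k\to0$ in $H^2(\mathbb D^{n-1})$ for almost every $\zeta$. This excludes a common zero. ∎

For $\emptyset\ne B\subsetneq\{1,\dots,n\}$ and $\lambda\in\mathbb T^{B^c}$, put $\mathcal I_\lambda=\{f(\cdot,\lambda):f\in\mathcal I\}$. This is an ideal in the variables indexed by $B$.

**Lemma 5.** *Suppose $[\mathcal I]$ is EDC and $(a,\lambda)\in\mathbb D^B\times\mathbb T^{B^c}$ lies in the closure of $Z(\mathcal I)\cap\mathbb D^n$. Then there are $i\in B$ and a set of $\zeta\in\mathbb T^{B\setminus\{i\}}$ of positive measure for which $Z(\mathcal I)$ contains a point $(z_i,\zeta,\lambda)$ with $|z_i|<1$.*

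*Proof.* Take $(a_k,b_k)\in Z(\mathcal I)\cap\mathbb D^n$ tending to $(a,\lambda)$. Let $\kappa_k\in H^2(\mathbb D^{B^c})$ be the normalized reproducing kernel at $b_k$. The isometries $\iota_k:H^2(\mathbb D^B)\to H$, $f\mapsto f\kappa_k$, tend weakly to zero. Passing to a subsequence, let $T$ be the weak limit of $\iota_k^*P\iota_k$.

Then $0\le T\le I$, and $T$ annihilates the reproducing kernel at $a$. Since $\|(z_j-\lambda_j)\kappa_k\|\to0$ for $j\notin B$, we also have $Tf=f$ for $f\in\mathcal I_\lambda$.

Let $\Delta$ be the composition of the maps $X\mapsto X-M_iXM_i^*$, $i\in B$. Modulo compact operators, $\Delta(P)$ is the product of the commuting projections $F_i$, $i\in B$, and is therefore positive. Since $M_i^*\iota_k=\iota_kM_i^*$ for $i\in B$, we get $\Delta(T)\ge0$. Write $\Delta(T)=\sum_s\phi_s\otimes\phi_s$. Telescoping gives $T=\sum_\alpha M^\alpha\Delta(T)M^{*\alpha}$, that is,
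$$\langle Tf,f\rangle=\sum_{s,\alpha}|\langle f,z^\alpha\phi_s\rangle|^2 .$$
Testing on reproducing kernels gives $\sum_s|\phi_s|^2\le1$ and $\phi_s(a)=0$. For $f\in\mathcal I_\lambda$,
$$\|f\|^2=\sum_s\|P_{H^2}(\bar\phi_sf)\|^2\le\sum_s\|\bar\phi_sf\|^2\le\|f\|^2 .$$
Hence $\bar\phi_sf\in H^2(\mathbb D^B)$ for every $s$.

Suppose the conclusion fails. Then $\mathcal I_\lambda\ne0$. For each $i\in B$ and almost every $\zeta$, the polynomials $f(\cdot,\zeta)$, $f\in\mathcal I_\lambda$, have no common zero in $\mathbb D$, so they are dense in $H^2(\mathbb D)$. It follows that $\bar\phi_s(\cdot,\zeta)\in H^2(\mathbb D)$, so $\phi_s$ does not depend on $z_i$. Thus every $\phi_s$ is constant, and hence zero. This gives $T=0$, which contradicts $\mathcal I_\lambda\ne0$. ∎

*Proof of necessity.* Let $[\mathcal I]=\theta S_0$ as in Theorem A. For $f\in\mathcal I$, the Fourier support of $\bar\theta f\in H$ lies in the finite set $\mathbb N^n\cap(\operatorname{supp}\hat f-\mathbb N^n)$. So $f/\theta$ is a polynomial. Hence $\theta$ is rational, and its numerator in lowest terms divides $g$. Thus $g_0=g/\theta$ is a polynomial, and $S_0=[\mathcal I_0]$ with $\mathcal I_0=g_0\mathcal J$.

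It suffices to show that $V=Z(\mathcal I_0)\cap\mathbb D^n$ is slender, since Lemma 3 then shows that $g_0$ has no zeros in $\mathbb D^n$.

Suppose $c\in\overline V\cap\partial\mathbb D^n$ has two coordinates in $\mathbb D$. The Nash curve selection lemma [BCR, §8.1] gives a real-analytic arc $\gamma$, with algebraic coordinate functions, such that $\gamma(0)=c$ and $\gamma(t)\in V$ for small $t>0$. Its Zariski closure is an irreducible complex curve $Y\subset Z(\mathcal I_0)$.

Extend $\gamma$ holomorphically near $0$. By the maximum principle, the image of each small circle $|t|=r$ meets both $\mathbb D^n$ and its complement. So $\overline{Y\cap\mathbb D^n}$ contains infinitely many points of $\partial\mathbb D^n$ near $c$. Infinitely many of them lie in a single face $\mathbb D^B\times\mathbb T^{B^c}$, with $2\le|B|<n$.

The projection of $Y$ to $\mathbb C^{B^c}$ is nonconstant, so its Zariski closure is an irreducible curve $Y'$. Our boundary points project onto an infinite set $\Lambda\subset\mathbb T^{B^c}\cap\overline{Y'\cap\mathbb D^{B^c}}$.

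For $i\in B$, regard the generators of $\mathcal I_0$ as polynomials in $z_i$ over the function field of $X_i=\mathbb C^{B\setminus\{i\}}\times Y'$. Their greatest common divisor $G_i$ is zero or monic. Clearing denominators in the Euclidean algorithm gives a nonzero regular function $r_i$ on $X_i$ with the following property. Wherever $r_i\ne0$, the coefficients of $G_i$ are continuous, and its roots are exactly the common roots of the generators.

Choose $\lambda\in\Lambda$ such that no $r_i(\cdot,\lambda)$ vanishes identically. Lemma 5 gives $i$ and $\zeta\in\mathbb T^{B\setminus\{i\}}$ such that $r_i(\zeta,\lambda)\ne0$ and there is a common root in $\mathbb D$ over $(\zeta,\lambda)$. By continuity of roots, there is one over every nearby $(\zeta',\lambda')\in X_i$. Take $\lambda'\in\mathbb D^{B^c}$, let one coordinate of $\zeta'$ run through an arc of $\mathbb T$, and take its other coordinates in $\mathbb D$. This contradicts Lemma 4. ∎

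## 5. Theorem B: sufficiency

A polynomial without zeros in $\mathbb D^n$ is cyclic in $H$ [NGN]. So (i) gives $[\mathcal I]=\theta[\mathcal J]$, and it suffices to treat $S=[\mathcal J]$.

For the same reason, we may delete from a primary decomposition of $\mathcal J$ every component that contains such a polynomial. This does not change $S$, and each irreducible component of the new zero set is a component of the old one. No coordinate is a constant of modulus at least one on a remaining component. Each remaining component meets $\overline{\mathbb D}^n$, since otherwise its ideal would generate the polydisc algebra and so contain a polynomial uniformly close to $1$. We may therefore assume:

- (a) $\dim Z(\mathcal J)\le1$, and no coordinate is a unimodular constant on a component.
- (b) No point of $Z(\mathcal J)\cap\partial\mathbb D^n$ has two coordinates in $\mathbb D$.

Under (R), these follow from (ii) and Lemma 3. For $n=3$, the dimension bound holds because $\mathcal J$ has no common factor. In that case a point violating (b) would be a limit of points of $Z(\mathcal J)\cap\mathbb D^3$, by the open mapping theorem for the remaining coordinate, contrary to (ii).

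By (a), each set $Z(\mathcal J)\cap\{|z_k|=1\}$ is semialgebraic of real dimension at most one.

**Lemma 6.** *For each $j$, $\ker(C_j-\mu)$ is finite-dimensional for a dense set of $\mu\in\mathbb D$.*

*Proof.* Take $j=1$. For a dense set of $\mu$, the set $Z(\mathcal J)\cap\{z_1=\mu\}$ is finite and none of its points has a unimodular coordinate. Fix such a $\mu$. By the Nullstellensatz, for each $k\ge2$ some element of $\mathcal J$ restricts on $z_1=\mu$ to a polynomial $u_k(z_k)$ without zeros on $\mathbb T$. Dividing by the invertible outer factor of $u_k$, we get $p_k\in S\cap H^\infty$ whose restriction is a finite Blaschke product $b_k(z_k)$.

Let $\langle f\rangle$ denote the class of $f$ in $S/(z_1-\mu)S$, and put $X\langle f\rangle=f(\mu,\cdot)$. The map $x\mapsto\langle(z_1-\mu)x\rangle$ embeds $\ker(C_1-\mu)$ in $\ker X$. Since $p_k-b_k\in(z_1-\mu)H^\infty$ and $p_kH\subset S$,
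$$\langle b_kf\rangle=\langle p_kf\rangle=\langle p_kf(\mu,\cdot)\rangle\qquad(f\in S).\tag{4}$$
In particular, $\langle p_lb_kx\rangle=\langle p_kb_lx\rangle$ for $x\in H$.

On $H^2(\mathbb D^{n-1})$, put $\Pi_k=\prod_{2\le l<k}(I-M_{b_l}M_{b_l}^*)$ and $L_k=M_{b_k}^*\Pi_k$. Then $x=\sum_{l<k}b_lL_lx+\Pi_kx$. Moreover, $L_l(b_kx)$ equals $b_kL_lx$ for $l<k$, equals $\Pi_kx$ for $l=k$, and vanishes for $l>k$. So the bounded operator $Yx=\sum_l\langle p_lL_lx\rangle$ satisfies
$$Y(b_kx)=\sum_{l<k}\langle p_kb_lL_lx\rangle+\langle p_k\Pi_kx\rangle=\langle p_kx\rangle .$$
By (4), $YX$ is the identity on the closed span of the classes $\langle b_kf\rangle$, $f\in S$. This span has finite codimension, because $\mathcal J/(z_1-\mu,u_2,\dots,u_n)\mathcal J$ is finite-dimensional. Hence $\dim\ker X<\infty$. ∎

We now use Wold decompositions in a representation of the Calkin algebra, a device also used on the bidisc in [GWZ]. Represent the $C^*$-algebra generated by the classes of $M_1,\dots,M_n,P$ faithfully and unitally on a separable Hilbert space $\mathcal H$. Write $m_j,p,q$ for the images of $M_j,P,Q$.

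The $m_j$ are doubly commuting isometries. Let $\pi_j$ be the projection onto the shift part of $m_j$. The $\pi_j$ commute with each other and with all $m_i$. Put
$$\mathcal N=\bigcap_{f\in\mathcal J}\ker f(m)^* .$$
This space contains $q\mathcal H$, and is invariant under $\pi_j$, $m_j^*$ and $m_j(1-\pi_j)$.

**Step 1: $\pi_i\pi_j\mathcal N=0$ for $i\ne j$.**

Let $\mathcal H_B$ be the range of $\prod_{i\in B}\pi_i\prod_{i\notin B}(1-\pi_i)$. It is zero for $B=\{1,\dots,n\}$, because $E_1\cdots E_n$ is compact. For other nonempty $B$, the Wold decomposition and the spectral theorem give
$$\mathcal H_B=\int_{\mathbb T^{B^c}}^\oplus H^2(\mathbb D^B)\otimes\mathcal E_\lambda,\qquad \mathcal N\cap\mathcal H_B=\int_{\mathbb T^{B^c}}^\oplus\mathcal J_\lambda^\perp\otimes\mathcal E_\lambda.\tag{5}$$
By (a), $\mathcal J_\lambda$ has finitely many zeros. If $|B|\ge2$, none lies in $\mathbb D^B$, by (b). Then $\mathcal J_\lambda$ contains a product of factors $z_i-c$ with $|c|\ge1$, so it is dense. This proves Step 1.

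**Step 2: $q\mathcal H$ is invariant under $1-\pi_j$ and $m_j(1-\pi_j)$.**

Write $T=m_j^*|_{\mathcal N}=U\oplus N$ on $(1-\pi_j)\mathcal N\oplus\pi_j\mathcal N$. Here $U$ is unitary and $N^k\to0$ strongly.

By Step 1, $\pi_j\mathcal N$ is given by (5) with $B=\{j\}$. The spaces $\mathcal J_\lambda^\perp\subset H^2(\mathbb D)$ have dimension bounded by the degrees of the generators. The eigenvalues of the backward shift on them lie in
$$\Sigma=\{\bar z_j:\ z\in Z(\mathcal J),\ |z_j|<1,\ |z_l|=1\text{ for }l\ne j\}.$$
Cramer's rule bounds the resolvents uniformly in $\lambda$, so $\sigma(N)\subset\operatorname{cl}\Sigma$. Since $\Sigma\subset\mathbb D$ is semialgebraic of dimension at most one, the set $F=\mathbb T\cap\operatorname{cl}\Sigma$ is finite.

Let $\nu\notin\mathbb T\cup\operatorname{cl}\Sigma$. We claim that $(T-\nu)^{-1}$ leaves $q\mathcal H$ invariant. For $|\nu|>1$ this follows from the Neumann series. For $|\nu|<1$, the operator $T-\nu$ is bounded below on $q\mathcal H$, where it represents $C_j^*-\nu$. So $C_j^*-\nu$ is left Fredholm. By Lemma 6 it is Fredholm for a dense set of such $\nu$, and then $(T-\nu)q\mathcal H=q\mathcal H$. The claim follows by continuity.

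Let $\phi\in C(\mathbb T)$ vanish near $F$. As $r\uparrow1$,
$$\int_{\mathbb T}\phi(\zeta)\big[(1-r\bar\zeta T)^{-1}-(1-r^{-1}\bar\zeta T)^{-1}\big]\,dm(\zeta)\longrightarrow\phi(U)\oplus0 .$$
Indeed, the bracket is the Poisson kernel on the first summand, and on the second it tends to zero uniformly on the support of $\phi$. For $\zeta\in F$, the Cesàro means of the powers of $\bar\zeta T$ converge strongly to $1_{\{\zeta\}}(U)\oplus0$.

All these limits leave $q\mathcal H$ invariant. Taking sums and bounded pointwise limits of the symbols, so do $1\oplus0$ and $U^*\oplus0$. This proves Step 2.

**Conclusion.** By Step 2, $q$ commutes with $\pi_j$, and $pm_jq=pm_j\pi_jq$. The image of $K_{ij}=PM_jQM_i^*P$ is therefore $pm_j\pi_j\pi_iqm_i^*p$. This is zero by Step 1, so $K_{ij}$ is compact.

**The homogeneous case.** Here $g$ and $\mathcal J$ are homogeneous, and (R) holds because the components of $Z(\mathcal J)$ are cones. By Lemma 3, (ii) is equivalent to the stated condition on lines.

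A monomial satisfies (i). Conversely, assume (i). For $\zeta\in\mathbb T^n$, the polynomial $t\mapsto g_0(t\zeta)$ has constant modulus $|g(\zeta)|$ on $\mathbb T$ and no zeros in $\mathbb D$, so it is constant. Hence $|g|=|g_0(0)|$ on $\mathbb T^n$. Thus $g$ is a unit in the ring of Laurent polynomials, that is, a monomial. ∎

## 6. Proof of Theorem C

### 6.1. The positive results

If $S$ is finitely generated, then $\dim\ker\Phi^*<\infty$. By (2) and the polar decomposition,
$$\|F_1F_2\|_2^2\le\|K\|_2^2+\dim\ker\Phi^* .$$
So it suffices to estimate $K$.

**Lemma 7.** *Let $x\in W$ satisfy $\|u(\Phi)x\|\ge\delta>0$ for all monic polynomials $u$. Let $L$ be the closed span of the vectors $\Phi^kx$. Then $\|K|_L\|_2^2\le\log(\|x\|^2/\delta^2)$.*

*Proof.* The vectors $\Phi^kx$ are linearly independent. Put $L_k=\operatorname{span}(x,\dots,\Phi^{k-1}x)$ and $L'=\operatorname{span}(\Phi x,\dots,\Phi^{k-1}x)$. Let $D$ be the compression of $\Phi^*\Phi$ to $L_k$. In terms of Gram determinants,
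$$\det D=\frac{\operatorname{Gram}(\Phi x,\dots,\Phi^kx)}{\operatorname{Gram}(x,\dots,\Phi^{k-1}x)}=\frac{\operatorname{dist}(\Phi^kx,L')^2}{\operatorname{dist}(x,L')^2}\ge\frac{\delta^2}{\|x\|^2}.$$
By (2), $\|K|_{L_k}\|_2^2=\operatorname{tr}(I-D)\le-\log\det D$. Let $k\to\infty$. ∎

*Proof of part (1).* The vector $x=F_1f$ is cyclic for $\Phi$, and $\|x\|\le\|f\|$. For monic $u$ and any polynomial $r$, subharmonicity in $z_1$ and Jensen's formula give
$$\int_{\mathbb T^2}\log|u(z_2)+z_1r|\,dm\ge\int_{\mathbb T}\log|u|\,dm\ge0 .$$
By Jensen's inequality,
$$\|u(\Phi)x\|=\inf_r\|(u+z_1r)f\|\ge\exp\int_{\mathbb T^2}\log|f|\,dm>0 .$$
Now apply Lemma 7. ∎

*Proof of part (2).* Let $0\ne h\in S\cap H^\infty$. After a Möbius change, $h_0=E_1h\ne0$. Put $x=F_1h$. For monic $u$,
$$\|u(\Phi)x\|\ge\|E_1F_1(uh)\|=\|uh_0\|\ge\exp\int_{\mathbb T}\log|h_0|\,dm>0 .$$
So $K$ is Hilbert–Schmidt on the space $L$ of Lemma 7. For $w\in W$,
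$$h_0(\Phi)w=F_1(hw)=F_1(hE_1w)\in L .$$
Hence the compression $\Psi$ of $\Phi$ to $W\ominus L$ is a completely nonunitary contraction with $h_0(\Psi)=0$, that is, a contraction of class $C_0$. It has a finite cyclic set. For such contractions $I-\Psi^*\Psi$ is of trace class ([SF]; see also [B, Chapter VI]). Finally, $\|Ky\|^2\le\|y\|^2-\|\Psi y\|^2$ for $y\in W\ominus L$, so $K$ is Hilbert–Schmidt there too. ∎

### 6.2. Free pairs in the Bergman space

Let $A^2$ be the Bergman space of the disc, with variable $t$ and norm $\|g\|^2=\sum_k|\hat g(k)|^2/(k+1)$. For pairs, write $q\cdot g=q_1g_1+q_2g_2$. Call $g\in A^2\oplus A^2$ *free* if there is a constant $C$ such that
$$|q_1(\tfrac12)|+|q_2(\tfrac12)|\le C\|q\cdot g\|\quad\text{for all pairs of polynomials }q.$$
Such pairs generate invariant subspaces of index two, whose existence is well known (see [H]). We need a density statement. The proof uses lacunary series, an idea I take from Abakumov and Borichev [AB].

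**Lemma 8.** *For every $g\in A^2\oplus A^2$ and integer $d\ge0$, there are arbitrarily small $h\in A^2\oplus A^2$ such that $g+t^dh$ is free.*

*Proof.* Let $p_i$ be a Taylor polynomial of $g_i$ of high order, let $L$ be large, and put $L_s=2^sL$. Define
$$\tilde g_i=p_i+\sum_{s\ge1,\ s\equiv i\ (\mathrm{mod}\ 2)}a_st^{n_s},\qquad a_s=\frac{2\sqrt{2n_s+1}}{L_s}.$$
Choose the integers $n_s$ recursively so that $n_1\ge d+2$, $n_{s+1}>2n_s$, and
$$\sqrt{2n_s+1}\ge\sigma_sL_{s+2},\qquad\text{where }\ \sigma_s=1+\sum_{i,k}|\hat p_i(k)|+\sum_{r<s}a_r .$$
Since $\|a_st^{n_s}\|\le3/L_s$, we have $\tilde g=g+t^dh$ with $h$ as small as we wish.

Let $\|q\cdot\tilde g\|\le1$. We claim that
$$|\hat q_i(k)|<L_s\quad\text{whenever } s\equiv i\ (\mathrm{mod}\ 2)\text{ and }k\le n_s .$$
Suppose not. The coefficients of $q$ are bounded, so there is a violation $(i,k,s)$ with $s$ maximal. The coefficient of $t^{k+n_s}$ in $q\cdot\tilde g$ has modulus at most $\sqrt{2n_s+1}$, and the terms $a_rt^{n_r}$ with $r>s$ do not contribute to it. Hence
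$$2\sqrt{2n_s+1}\le a_s|\hat q_i(k)|\le\sqrt{2n_s+1}+\sigma_s\max_{i',\ k'\le2n_s}|\hat q_{i'}(k')| .$$
So $|\hat q_{i'}(k')|\ge L_{s+2}$ for some $i'$ and some $k'<n_{s+1}$. This is a violation with index $s+1$ or $s+2$, contrary to maximality.

Since $n_s\ge2^s$, the claim gives $|\hat q_i(k)|\le4L(k+1)$ for all $k$. Hence $|q_i(\frac12)|\le16L$, and $\tilde g$ is free. ∎

### 6.3. The counterexample

We construct a pair that is free on infinitely many lines but satisfies an approximate relation at the point $a=(\frac12,0)$.

Choose distinct $\omega_1,\omega_2,\ldots\in\mathbb T$. Put $\ell_k=z_1-\bar\omega_kz_2$ and $D_k=\ell_1\cdots\ell_k$, with $D_0=1$. Note that $D_k(a)\ne0$.

The restriction map $(\rho_kf)(t)=f(t,\omega_kt)$ is a contraction from $H$ to $A^2$. It has the isometric right inverse
$$\eta_kh=\frac{G(z_1)-G(\bar\omega_kz_2)}{\ell_k},\qquad G'=h .$$
Both facts follow by expanding in homogeneous polynomials. Since $\sum_j j|\hat G(j)|^2<\infty$, Hölder's inequality gives $\hat G\in\ell^{4/3}$. By Hausdorff–Young, $G\in H^4(\mathbb D)$. Thus
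$$\ell_k\,\eta_kh\in H^4(\mathbb D^2).\tag{6}$$

Starting from $f^{(0)}=(1,0)$, we construct pairs $f^{(k)}\in H\oplus H$ and pairs of polynomials $q^{(k)}$ such that:

1. $\|f^{(k)}-f^{(k-1)}\|<2^{-k}$ and $f_1^{(k)}(a)\ne0$;
2. $D_kf^{(k)}\in H^4\oplus H^4$;
3. $\rho_lf^{(k)}=\rho_lf^{(l)}$, and this pair is free, for $1\le l\le k$;
4. $q_2^{(l)}(a)=1$ and $\|q^{(l)}\cdot f^{(k)}\|<1/l$, for $1\le l\le k$.

Suppose stage $k-1$ is complete. We have $\rho_kD_{k-1}=ct^{k-1}$ with $c\ne0$. By Lemma 8, there are arbitrarily small pairs $h$ for which
$$f^{(k)}=f^{(k-1)}+D_{k-1}\eta_kh$$
has $\rho_kf^{(k)}$ free. The earlier restrictions are unchanged, which gives property 3. Property 2 follows from (6). For small $h$, property 1 holds, and so does property 4 for $l<k$.

To define $q^{(k)}$, let polynomials $u_i$ tend to $D_kf_i^{(k)}$ in $H^4$, and put
$$q=\frac{D_k}{D_k(a)\,u_1(a)}\,(-u_2,u_1).$$
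Then $q_2(a)=1$, and the denominator has a nonzero limit. By Hölder's inequality, $q\cdot f^{(k)}\to0$ in $H$. A sufficiently good approximation gives $q^{(k)}$, completing the induction.

Let $f=\lim f^{(k)}$ and $S=[f_1,f_2]$. Every $\rho_kf$ is free, and $\|q^{(k)}\cdot f\|\le1/k$. For $t\in\mathbb D$ put
$$c(t)=\dim\Big(S\big/\overline{(z_1-\tfrac12)S+(z_2-t)S}\Big).$$
In this quotient, $q\cdot f$ has the same class as $q_1(\frac12,t)f_1+q_2(\frac12,t)f_2$. Hence $c(t)\le2$, with equality exactly when there is a constant $C$ such that
$$|q_1(\tfrac12,t)|+|q_2(\tfrac12,t)|\le C\|q\cdot f\|\quad\text{for all pairs of polynomials }q .$$
Freeness of $\rho_kf$ gives this inequality at $t=\omega_k/2$. The pairs $q^{(k)}$ show that it fails at $t=0$. Therefore
$$c(\omega_k/2)=2\ \text{ for all }k,\qquad c(0)\le1.\tag{7}$$

Suppose $K$ were compact. Make the Möbius change in $z_1$ that moves $\frac12$ to $0$. The resulting fringe operator $\Phi$ is an isometry modulo compact operators, by (2), and $\dim\ker(\Phi-t)^*=c(t)\le2$. So $\Phi-t$ is Fredholm for every $t\in\mathbb D$.

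For an analytic Fredholm family on a connected open set, the dimension of the cokernel equals its minimum outside a set with no accumulation point in that open set (Gohberg's theorem; see [K, Chapter IV, §5]). By (7), $c$ exceeds its minimum at infinitely many points of the circle $|t|=\frac12$. This contradiction shows that $K$ is not compact. ∎
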